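\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newcommand{\E}{{\mathbb E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Optimal selection of spin reversal transforms on a biased annealer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The performance of a quantum annealer depends on the spin reversal (gauge) transform applied to its input. Pelofske, Hahn and Djidjev tuned this transform with a genetic algorithm, and other heuristics have followed. This work determines how much any such tuning can achieve when the annealer is a Gibbs sampler with an arbitrary, unknown, persistent error. We score random gauges by their free energies and divide the anneals among them in proportion to their partition functions. For every error, the worst-case time to solution of this algorithm is optimal among all adaptive black-box strategies, up to a factor linear in the energy range. On sufficiently hard problems it matches an error-free annealer. For a small bias $b$ on each of $n$ qubits, both the native spin reversal and the genetic algorithm can be slower than an error-free annealer by a factor $e^{nb^2/4}$, to leading order in the exponent. Our algorithm loses at most $e^{nb^2/8}$, which is best possible, and this loss disappears once the ideal success probability is below about $e^{-nb^2/2}$. All results are proved in the stated model; no experiments are reported.
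\end{abstract}

\section{Introduction}
\label{sec:intro}
A quantum annealer searches for low-energy states of an Ising model
\begin{align}
H(x)=\sum_{i}a_ix_i+\sum_{i<j}a_{ij}x_ix_j,\qquad x\in\Omega=\{-1,+1\}^n.
\label{eq:ising}
\end{align}
The chip realizes the coefficients only approximately, and part of the error persists from one anneal to the next \cite{bias,vuffray}. Analog errors of fixed size can make the success probability decay exponentially in $n$ \cite{albash}.

A \textit{spin reversal} or \textit{gauge} $g\in\Omega$ replaces $a_i$ by $g_ia_i$ and $a_{ij}$ by $g_ig_ja_{ij}$. This relabels the states of the problem while the error stays attached to the hardware, so different gauges perform differently. The \textit{native} spin reversal draws $g$ uniformly at random. Pelofske, Hahn and Djidjev \cite{phd} instead search for $g$ with a genetic algorithm whose fitness is the lowest observed energy. On the D-Wave 2000Q they obtained lower energies than with the native method. They ask for methods that find better gauges with less overhead.

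This article answers that question, in the worst-case sense, for a Gibbs sampler with persistent errors. Let $p$ be the probability that an error-free annealer returns a desired state. The error enters our bounds through a single function $\Psi$, defined in \eqref{eq:psi}. The contribution is threefold.
\begin{enumerate}
\item We give an algorithm that needs $O(k/\Psi(kp))$ anneals on every problem, where $k$ is linear in the energy range. It needs no knowledge of the error (Theorem~\ref{thm:upper}).
\item Every black-box strategy needs at least $1/(6\Psi(p))$ steps on some problem, even if it knows the error (Theorem~\ref{thm:lower}).
\item For field biases we compute the resulting exponent. In the worst case over Ising problems, our algorithm is exponentially faster than the native method and than the genetic algorithm with any parameters (Theorem~\ref{thm:compare}).
\end{enumerate}

To our knowledge, earlier work on gauge selection contains no optimality guarantee. The closest method is that of \cite{elite}, which ranks random gauges by the mean of their lowest energies and continues with the best few. We keep this two-stage form, but change the score and the allocation. In \cite{barbosa}, a gauge is trained by differential evolution for a class of problems. Noise-directed adaptive remapping (NDAR) \cite{ndar} maps the best known solution to the state favored by the noise. It was developed on gate-based devices and has recently been extended in \cite{ndaws,ndarint}. Recalibration \cite{bias} is a different approach, which measures the error and corrects the programmed coefficients.

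Our tools are classical. The scores are product estimators for partition functions \cite{jarzynski,neal,svv}, and allocation in proportion to estimated weights is the principle of importance resampling \cite{rubin}. The truncation in Theorem~\ref{thm:upper}(b) follows \cite{cd}, and Lemma~\ref{lem:rate} is Chernoff's calculation \cite{chernoff}. What is new is their use for gauge selection, the matching lower bounds, and the separation from existing methods.

Section~\ref{sec:gauge} sets up the model and the algorithm. Section~\ref{sec:analysis} proves the three results, and Section~\ref{sec:conclusions} discusses their scope. Appendix~\ref{sec:further} treats fluctuating noise and leakage.

\section{The Gauge Transform}
\label{sec:gauge}
This section defines the annealer model, two scores for a gauge, and the algorithm built on them.

\subsection{Spin reversal on a biased annealer}
We work on the qubit level, so $H$ is the problem after embedding. Nothing before Section~\ref{sec:compare} requires $H$ to be quadratic. Products of vectors are taken componentwise.

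An anneal is specified by a gauge $g$ and a \textit{scale} $\lambda\in[0,1]$ that multiplies all coefficients. Gibbs sampling is an established approximate description of annealers \cite{vuffray,nelson}. We assume that, independently of all other anneals, the chip returns $y\in\Omega$ with probability proportional to
\[
\exp\{-\lambda\beta H(gy)-D(y)\}.
\]
Here $\beta>0$ is the inverse temperature, and the \textit{persistent error} $D$ is any fixed real function on $\Omega$. It may contain field offsets, coupler offsets, and spurious interactions of any order. The \textit{readout} is $x=gy$.

In expectations, $y$ and $g$ are uniform on $\Omega$ unless stated otherwise. Put $L(y)=e^{-D(y)}/\E e^{-D}$, so that $\E L=1$. The readout has the distribution
\[
P_{g,\lambda}(x)=\frac{e^{-\lambda\beta H(x)}L(gx)}{W_g(\lambda)},\qquad W_g(\lambda)=\sum_xe^{-\lambda\beta H(x)}L(gx).
\]
Let $\pi(x)\propto e^{-\beta H(x)}$ be the distribution of an error-free annealer. At full scale,
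\begin{align}
P_g(x):=P_{g,1}(x)=\frac{\pi(x)L(gx)}{Z_g},\qquad Z_g=\sum_x\pi(x)L(gx),\qquad \E Z_g=1.
\label{eq:full}
\end{align}
Let $R\ge1$ be an upper bound on $\beta(\max H-\min H)$. Finally, define
\begin{align}
\Psi(t)=\E\min\{1,tL(y)\},\qquad t\ge0.
\label{eq:psi}
\end{align}
This function is nondecreasing and concave. It satisfies $\Psi(t)\le t$, and $\Psi(ct)\le c\Psi(t)$ for $c\ge1$.

Equation \eqref{eq:full} suggests the algorithm. A gauge can favor the ground state $x$ and still rarely return it, because it favors competing states even more. All of this competition is contained in $Z_g$. If gauge $g$ receives a number of anneals proportional to $Z_g$, the expected number of appearances of $x$ is proportional to $\pi(x)L(gx)$, and the competition cancels. Since $\E Z_g=1$, this costs no extra anneals on average.

\subsection{Scoring a spin reversal}
A \textit{score of cost $k$} is a random number $S_g>0$, computed from $k$ anneals, such that for each fixed $g$
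\begin{align}
\E S_g=CZ_g,\qquad \E S_g^2\le2(\E S_g)^2.
\label{eq:score}
\end{align}
The constant $C$ must not depend on $g$, and it need not be known.

The \textit{ramp score} requires no knowledge of $D$. Let $k=\lceil2R\rceil$. For $j=0,\ldots,k-1$, obtain one readout $x^{(j)}$ with gauge $g$ and scale $j/k$, and set
\begin{align}
S_g=\exp\Big\{-\frac\beta k\sum_{j=0}^{k-1}H(x^{(j)})\Big\}.
\label{eq:ramp}
\end{align}

The \textit{path score} uses only full-scale anneals, but requires $D$ to be known. Suppose that flipping one spin changes $D$ by at most $\Delta$, and let $r=\lceil2ne^{2\Delta}\rceil$. Let $g^i$ agree with $g$ in the first $i$ coordinates and equal $+1$ elsewhere. For $i=1,\ldots,n$, average $L(g^ix)/L(g^{i-1}x)$ over $r$ readouts $x$ taken with gauge $g^{i-1}$. The score is the product of these $n$ averages, and its cost is $k=nr$.

\begin{lemma}
\label{lem:score}
Both scores satisfy \eqref{eq:score}.
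\end{lemma}
\begin{proof}
For the ramp score, write $W=W_g$, which is defined for all real $\lambda$. We have $\E e^{-t\beta H(x^{(j)})/k}=W((j+t)/k)/W(j/k)$. For $t=1$ and $t=2$ the products over $j$ telescope, giving
\[
\E S_g=\frac{W(1)}{W(0)},\qquad
\frac{\E S_g^2}{(\E S_g)^2}=\frac{W(1+1/k)}{W(1)}\cdot\frac{W(0)}{W(1/k)}\le e^{-\beta\min H/k}\,e^{\beta\max H/k}\le e^{1/2}<2.
\]
Moreover, $W(0)=2^n$ and $W(1)=Z_g\sum_xe^{-\beta H(x)}$, so $\E S_g=CZ_g$.

For the path score, the $i$-th ratio has mean $Z_{g^i}/Z_{g^{i-1}}$ by \eqref{eq:full}. Hence $\E S_g=Z_g/Z_{g^0}$, and $g^0$ does not depend on $g$. Each ratio lies in $[e^{-\Delta},e^\Delta]$, so its variance is at most $e^{2\Delta}$ times its squared mean. By independence, $\E S_g^2/(\E S_g)^2\le(1+e^{2\Delta}/r)^n\le e^{1/2}$.
\end{proof}

\subsection{Optimizing the spin reversal transform}
\begin{algorithm}[t]
\caption{One round of free-energy allocation\label{algo}}
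\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{$H$, a score of cost $k$, population size $M$, budget $N$\;}
\Output{a low-energy state\;}
Draw $g_1,\ldots,g_M$ independently and uniformly from $\Omega$\;
\For{$j\leftarrow1$ \KwTo $M$}{Compute a score $S_j$ of $g_j$\;}
\For{$j\leftarrow1$ \KwTo $M$}{Request $\lceil NS_j/(S_1+\cdots+S_M)\rceil$ full-scale anneals with gauge $g_j$\;}
\Return{the readout of lowest energy}\;
\end{algorithm}

Algorithm~\ref{algo} uses at most $Mk+N+M$ anneals. It has a single generation, with no crossover or mutation. The \textit{doubling version} runs independent rounds with $M=1,2,4,\ldots$ and $N=Mk$, so it needs no estimate of the success probability.

The exact value of $\beta$ in \eqref{eq:ramp} can be dispensed with. Rank the gauges by their mean energy along the ramp, lowest first, and give $\lceil N/j\rceil$ anneals to the gauge of rank $j$. The $j$-th largest score is at most a fraction $1/j$ of the total. Every gauge therefore receives at least as many anneals as in Algorithm~\ref{algo}, while the budget $N$ grows by a factor of at most $1+\ln M$.

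\section{Analysis}
\label{sec:analysis}
We first bound the time to solution of Algorithm~\ref{algo}, then that of arbitrary strategies, and finally compare with existing methods.

\subsection{Results for free-energy allocation}
Let $A\subseteq\Omega$ be any nonempty target set, and put $p=\pi(A)$. For example, $A$ may consist of the ground states, of the states below a given energy, or of the states that decode to an optimal solution after unembedding. The algorithm does not depend on $A$.

\begin{theorem}
\label{thm:upper}
The following hold for every $H$, every $D$, and every score of cost $k$.
\begin{enumerate}[(a)]
\item The expected number of anneals until the doubling version produces a readout in $A$ is at most
\[
\frac{378\,k}{\Psi(kp)}.
\]
\item Let $0<\delta<1/2$, and choose $\ell$ with $\E[L\mathbf 1\{L>\ell\}]\le\delta^2/4$. If $M\ge8\ell/\delta^4$, one round misses $A$ with probability at most $2\delta+e^{-(1-2\delta)Np}$.
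\end{enumerate}
\end{theorem}

An error-free annealer misses $A$ in $N$ anneals with probability $(1-p)^N$, which is about $e^{-Np}$ for small $p$. Part (b) thus reduces the effect of the error to a setup cost of $M(k+1)$ anneals, independent of $p$. Applied to energy thresholds, it bounds the distribution of the lowest energy found.

We prove (a) in a form that also serves in the appendix.

\begin{proposition}
\label{prop:core}
Let $P_g$ be any readout distributions. Let $S_g>0$ be computed from $k$ anneals, with $\E S_g=Cz_g$ and $\E S_g^2\le2(\E S_g)^2$ for each fixed $g$. Suppose that $\E z_g\le1$, and put $\psi=\E\min\{1,kz_gP_g(A)\}$. Then the doubling version finds $A$ within an expected number of at most $378k/\psi$ anneals.
\end{proposition}
\begin{proof}
Write $S_j=Cz_{g_j}V_j$. Given $g_j$, the variable $V_j$ has mean $1$ and second moment at most $2$. Given all gauges and scores, a round misses $A$ with probability at most
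\begin{align}
\exp\Big\{-N\,\frac{\sum_jV_jz_{g_j}P_{g_j}(A)}{\sum_jV_jz_{g_j}}\Big\}.
\label{eq:miss}
\end{align}
By Markov's inequality, the denominator exceeds $8M$ with probability at most $1/8$. Otherwise, since $N=Mk$, \eqref{eq:miss} is at most $\prod_je^{-u_jV_j/8}$, where $u_j=kz_{g_j}P_{g_j}(A)$.

If $V\ge0$, $\E V=1$ and $\E V^2\le2$, then the Cauchy--Schwarz inequality gives, for $t\ge0$,
\[
\E\big[1-e^{-tV}\big]\ge\E\frac{tV}{1+tV}\ge\frac{t(\E V)^2}{\E[V(1+tV)]}\ge\frac t{1+2t}.
\]
For $t=u/8$ the right side equals $u/(8+2u)\ge\min\{1,u\}/10$. The pairs $(g_j,V_j)$ are independent, so the round misses $A$ with probability at most $1/8+(1-\psi/10)^M$. This is at most $1/4$ when $M\ge21/\psi$.

Let $M_0$ be the smallest power of two with $M_0\ge21/\psi$, so that $M_0<42/\psi$. A round costs at most $3kM$ anneals. The rounds with $M\le M_0$ therefore cost at most $6kM_0$ in total. For $i\ge1$, the round with $M=2^iM_0$ is needed with probability at most $4^{-i}$, so these rounds add at most $3kM_0$ in expectation. The total is at most $9kM_0<378k/\psi$.
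\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $z_g=Z_g$. By \eqref{eq:full},
\[
Z_gP_g(A)=pL_A(g),\qquad\text{where}\quad L_A(g)=\sum_{x\in A}\frac{\pi(x)}pL(gx).
\]
For each fixed $x$, the vector $gx$ is uniform. Concavity of $u\mapsto\min\{1,u\}$ thus gives $\psi\ge\Psi(kp)$, which proves (a).

For (b), put $U_A=M^{-1}\sum_jV_jL_A(g_j)$. Since $L_\Omega(g)=Z_g$, the bound \eqref{eq:miss} equals $\exp(-NpU_A/U_\Omega)$. Split $L$ into $L'=L\mathbf 1\{L\le\ell\}$ and $L''=L-L'$, and split $L_A$ and $U_A$ accordingly. We have $0\le L_A'\le\ell$ and $\E L_A'\le1$, so $U_A'$ has variance at most $2\ell/M$. Also $U_A''\ge0$ and $\E U_A''\le\delta^2/4$. As $\E U_A=1$,
\[
\E|U_A-1|\le\sqrt{2\ell/M}+2\cdot\delta^2/4\le\delta^2.
\]
The same holds for $U_\Omega$. With probability at least $1-2\delta$, both variables lie within $\delta$ of $1$, and then $U_A/U_\Omega\ge1-2\delta$.
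\end{proof}

\subsection{Limits for arbitrary strategies}
A \textit{strategy} proceeds in steps. In each step it either requests an anneal $(g,\lambda)$ and observes the readout and its energy, or evaluates $H$ at a state of its choice. Its choices may be random and may depend on all earlier observations. It may know $D$, $\beta$, and the family from which $H$ is taken, but it does not inspect the coefficients of $H$. Its \textit{time} is the number of steps until the ground state is first read out or evaluated.

We call a strategy \textit{unscaled} if all its steps are full-scale anneals. We call it \textit{energy-based} if, in addition, it chooses gauges using only the observed energies. The native method, the biased random reversals and the genetic algorithm of \cite{phd}, and the gauge ranking of \cite{elite} are energy-based. So is the use of a gauge trained beforehand, as in \cite{barbosa}. NDAR with full-scale anneals is unscaled, as is Algorithm~\ref{algo} with the path score.

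\begin{lemma}
\label{lem:hide}
Let $\sigma$ be random, and let $H_\sigma$ have the unique ground state $\sigma$. Suppose that each permitted step $q$ has a reference observation whose distribution does not depend on $\sigma$. Suppose also that this observation can be coupled with the true one so that, except with probability $\varepsilon(q,\sigma)$, the two agree and the step does not produce $\sigma$. If $\E_\sigma\varepsilon(q,\sigma)\le\varepsilon$ for all $q$, then every strategy has expected time at least $1/(2\varepsilon)$ on some $H_\sigma$.
\end{lemma}
\begin{proof}
Run the strategy on the reference observations. The steps of this run are independent of $\sigma$. The true run coincides with it, and does not produce $\sigma$, until the first exception. By the union bound, the time $\tau$ satisfies $\Pr(\tau\le T)\le T\varepsilon$. Hence $\E\tau\ge\sum_{T\ge0}\max\{0,1-T\varepsilon\}\ge1/(2\varepsilon)$. This is an average over $\sigma$, so the bound holds for some $\sigma$.
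\end{proof}

\begin{theorem}
\label{thm:lower}
Fix any $D$ and any $p$ with $2^{-n}<p\le1/2$. Every strategy has expected time at least $1/(6\Psi(p))$ on some energy function $H$ with $\beta(\max H-\min H)\le n$ whose unique ground state has probability $p$ under $\pi$.
\end{theorem}
\begin{proof}
Let $K=(2^n-1)p/(1-p)$, so that $1<K<2^n$ and $2^{-n}K\le2p$. Take $\sigma$ uniform on $\Omega$. Set $\beta H_\sigma(\sigma)=-\ln K$, and $H_\sigma=0$ elsewhere. Then $\pi(\sigma)=p$.

The distribution $P_{g,0}(x)=2^{-n}L(gx)$ does not depend on $\sigma$. The true distribution $P_{g,\lambda}$ is a mixture of $P_{g,0}$ and the point mass at $\sigma$, in which the point mass has weight
\[
\frac{(K^\lambda-1)2^{-n}L(g\sigma)}{1+(K^\lambda-1)2^{-n}L(g\sigma)}\le\min\{1,2pL(g\sigma)\}.
\]
As the reference observation, take a sample from $P_{g,0}$ with energy $0$. An exception requires that the point mass is chosen or that the sample equals $\sigma$. On average over $\sigma$, this has probability at most $\Psi(2p)+2^{-n}$. For an evaluation of $H$, take the reference value $0$; the exception then has probability $2^{-n}$.

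Since $L\le2^n$, we have $2^{-n}=\Psi(2^{-n})\le\Psi(p)$. Also $\Psi(2p)\le2\Psi(p)$. Lemma~\ref{lem:hide} applies with $\varepsilon=3\Psi(p)$.
\end{proof}

As $\Psi(kp)\ge\Psi(p)$, Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by a factor $O(k)$, for every error $D$. If $p$ is so small that $\E[L\mathbf 1\{L\le1/(kp)\}]\ge1/2$, then $\Psi(kp)\ge kp/2$. In that case the upper bound is at most $756/p$ and the lower bound is at least $1/(6p)$, so the algorithm is optimal up to an absolute constant.

The functions in Theorem~\ref{thm:lower} are not quadratic. This is unavoidable for such general strategies, since $O(n^2)$ evaluations determine an Ising model. For unscaled strategies we next obtain the same exponent on Ising problems.

\subsection{Comparison with native and genetic spin reversal}
\label{sec:compare}
Consider a field bias of fixed size $b>0$ on every qubit:
\[
D(y)=-b\sum_iy_i,\qquad L(y)=\prod_i\frac{e^{by_i}}{\cosh b}.
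\]
Other signs of the biases reduce to this case by relabeling the gauges. Define
\begin{gather*}
f(\alpha)=\alpha\ln\cosh b-\ln\cosh(\alpha b),\qquad I(\theta)=\max_{0\le\alpha\le1}\{\alpha\theta+f(\alpha)\},\\
\Gamma=\frac14\ln\frac{4\cosh2b}{3+\cosh^22b}.
\end{gather*}

\begin{lemma}
\label{lem:rate}
If $\theta\ge0$ and $t=e^{-\theta n+o(n)}$, then $\Psi(t)=e^{-nI(\theta)+o(n)}$.
\end{lemma}
\begin{proof}
Since $\Psi(t)\le\Psi(ct)\le c\Psi(t)$ for $c\ge1$, we may assume $t=e^{-\theta n}$. Let $\alpha$ attain the maximum in $I(\theta)$. Then $\alpha>0$, because $\theta+f'(0)>0$. Let $\E_\alpha$ refer to the distribution with density $L^\alpha/\E L^\alpha$, and put $X=\ln(tL)$. From $\E L^\alpha=e^{-nf(\alpha)}$ we get
\[
\Psi(t)=e^{-nI(\theta)}\,\E_\alpha\min\{e^{-\alpha X},e^{(1-\alpha)X}\}.
\]
The last expectation is at most $1$. Under $\E_\alpha$ the spins are independent with mean $\tanh(\alpha b)$, so $X$ has mean $-n(\theta+f'(\alpha))$ and variance $O(n)$. This mean is zero if $\alpha<1$ and nonpositive if $\alpha=1$. In either case, Chebyshev's inequality shows that the minimum is at least $e^{-n^{2/3}}$ with probability tending to $1$.
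\end{proof}

Fix $0\le\theta<\frac12\ln2$ and put $p=e^{-\theta n}/4$. Consider the Ising problems \eqref{eq:ising} with $\beta(\max H-\min H)\le n^4$ whose ground state is unique and has probability at least $p$ under $\pi$. The \textit{cost} of a strategy is its largest expected time on these problems.

\begin{theorem}
\label{thm:compare}
Let $n\to\infty$ with $n\equiv1\pmod4$.
\begin{enumerate}[(a)]
\item The doubling version of Algorithm~\ref{algo}, with either score, has cost at most $e^{nI(\theta)+o(n)}$.
\item Every unscaled strategy has cost at least $e^{nI(\theta)-o(n)}$.
\item Every energy-based strategy has cost at least $e^{n(\theta+\Gamma)-O(1)}$.
\item The native method, with a new gauge for each anneal, has cost at most $p^{-1}\big(2/(1+\operatorname{sech}b)\big)^n$.
\end{enumerate}
Moreover, $I(\theta)\le\theta+b^2/8<\theta+\Gamma$ for $0<b\le0.48$, and $I(\theta)=\theta$ for $\theta\ge\theta_b:=b\tanh b-\ln\cosh b$.
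\end{theorem}

\begin{proof}
(a) Both scores have polynomial cost, so this follows from Theorem~\ref{thm:upper}(a) and Lemma~\ref{lem:rate}.

For (b) and (c), put $\Lambda=(2b+3)n$. We construct Ising problems with three kinds of states:
\begin{itemize}
\item the ground state $\sigma$, with $\beta H=0$;
\item a \textit{plateau} of states with $\beta H=c>0$, whose weights $e^{-c}$ sum to $1/(2p)$;
\item all remaining states, with $\beta H\ge\Lambda$.
\end{itemize}
The remaining states have total weight at most $2^ne^{-\Lambda}\le1$. Hence $\pi(\sigma)\ge1/(2+1/(2p))\ge p$. Two values of $L$ differ by a factor of at most $e^{2bn}$, so under any gauge the remaining states have probability at most $2^ne^{-\Lambda}e^{2bn}\le4^{-n}$. Let $\bar L(g)$ be the average of $L(gx)$ over the plateau. Comparing $\sigma$ with the plateau gives
\begin{align}
P_g(\text{readout outside the plateau})\le\min\Big\{1,\frac{2pL(g\sigma)}{\bar L(g)}\Big\}+4^{-n}.
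\label{eq:plateau}
\end{align}
In both constructions, $\beta(\max H-\min H)=O(n^2)$, and $\theta<\frac12\ln2$ ensures $c>0$ for large $n$.

(b) Let $\sigma$ be uniform subject to $\sigma_n=1$. Put $\zeta=(1-x_n)/2$, and let $d(x)$ be the Hamming distance from $x$ to $\sigma$ in the first $n-1$ coordinates. Both are affine functions of $x$, so
\[
\beta H_\sigma(x)=\Lambda(1-\zeta)d(x)+c\zeta,\qquad2^{n-1}e^{-c}=1/(2p),
\]
is an Ising model up to an additive constant. Its plateau is $\{x_n=-1\}$. Conditional on the plateau, the readout and its energy have a distribution that does not depend on $\sigma$. We take this as the reference.

Here $\bar L(g)=e^{-bg_n}/\cosh b$. The average of \eqref{eq:plateau} over $\sigma$ is therefore at most $\Psi_{n-1}(2pe^{2b})+4^{-n}$, where $\Psi_{n-1}$ is \eqref{eq:psi} for $n-1$ qubits. The first term is at least $2^{-(n-1)}$ for large $n$, so it dominates. Lemmas~\ref{lem:hide} and~\ref{lem:rate} give (b).

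(c) Write $n=4m+1$, and divide the first $4m$ coordinates into blocks of four. Let $\sigma$ be uniform on $\Omega$. Put $\zeta=(1-\sigma_nx_n)/2$, and let $d_j(x)$ be the Hamming distance from $x$ to $\sigma$ in block $j$. Define the Ising model
\[
\beta H_\sigma(x)=\Lambda\sum_{j=1}^m(d_j(x)-\zeta)^2+c\zeta,\qquad4^me^{-c}=1/(2p).
\]
Its plateau consists of the $4^m$ states with $\zeta=d_1=\cdots=d_m=1$. An energy-based strategy observes the same value $c/\beta$ on all of them, and we take this value as the reference.

Fix $g$, so that $y=g\sigma$ is uniform. Put $\kappa=\cosh2b$ and $t=\tanh2b$, and let $\bar y_j$ be the mean of $y$ over block $j$. Since $e^{-2by_i}=\kappa(1-ty_i)$,
\[
\frac{\bar L(g)}{L(g\sigma)}=e^{-2by_n}\prod_{j=1}^m\kappa(1-t\bar y_j).
\]
The variables $\bar y_j$ are independent and symmetric, with $|\bar y_j|\le1$ and $\E\bar y_j^2=1/4$. Therefore
\[
\E\frac1{1-t\bar y_j}=\sum_{i\ge0}t^{2i}\,\E\bar y_j^{2i}\le1+\frac{t^2}{4(1-t^2)}=\frac{3+\kappa^2}4.
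\]
The average of \eqref{eq:plateau} over $\sigma$ is thus at most $2p\kappa e^{-4m\Gamma}+4^{-n}$. The first term dominates, because $e^{-4\Gamma}\ge\sqrt3/2$ and $p\ge2^{-n/2}/4$. Lemma~\ref{lem:hide} gives (c).

(d) By \eqref{eq:full} and the Cauchy--Schwarz inequality, every state $x$ satisfies
\[
\E P_g(x)=\pi(x)\,\E\frac{L(gx)}{Z_g}\,\E Z_g\ge\pi(x)\big(\E\sqrt L\big)^2=\pi(x)\Big(\frac{1+\operatorname{sech}b}2\Big)^n.
\]

It remains to compare the exponents. From $f(0)=f(1)=0$ and $f''\ge-b^2$ we get $f(\alpha)\le b^2\alpha(1-\alpha)/2\le b^2/8$, so $I(\theta)\le\theta+b^2/8$. For $b\le0.48$ we have $\kappa<3/2$. Using $\kappa-1\ge2b^2$,
\[
\Gamma\ge\frac{1-e^{-4\Gamma}}4=\frac{(\kappa-1)(3-\kappa)}{16\kappa}\ge\frac{b^2}8\cdot\frac{3-\kappa}\kappa>\frac{b^2}8.
\]
Finally, $f$ is concave with $f'(1)=-\theta_b$. For $\theta\ge\theta_b$, the maximum in $I(\theta)$ is therefore attained at $\alpha=1$.
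\end{proof}

For small $b$, both $\Gamma$ and $\ln(2/(1+\operatorname{sech}b))$ equal $b^2/4+O(b^4)$. Also $I(0)=b^2/8+O(b^4)$ and $\theta_b=b^2/2+O(b^4)$. Table~\ref{tab} collects the resulting exponents.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Method & $\theta=0$ & $\theta\ge\theta_b$\\
\hline
Error-free annealer, repeated anneals & $0$ & $\theta$\\
Native spin reversal & $b^2/4$ & $\theta+b^2/4$\\
Energy-based selection \cite{phd,elite,barbosa} & $\ge b^2/4$ & $\ge\theta+b^2/4$\\
Any unscaled strategy & $\ge b^2/8$ & $\ge\theta$\\
Algorithm~\ref{algo} & $\le b^2/8$ & $\le\theta$\\
\hline
\end{tabular}
\caption{Worst-case exponent $n^{-1}\ln(\text{cost})$ as $n\to\infty$, up to terms $O(b^4)$.\label{tab}}
\end{table}

NDAR uses the readouts themselves, so it is subject to (b) but not to (c). Its greedy version without restarts \cite{ndar} does not attain the bound in (b). To see this, let $d(x)$ count the entries $+1$ of $x$, and take
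\[
\beta H=\Lambda\,d\,(n-d)+d/n.
\]
The ground state $(-1,\ldots,-1)$ has probability at least $1/2$ under $\pi$. NDAR starts from the identity gauge and keeps it as long as all readouts equal the favored state $(1,\ldots,1)$. Under this gauge, a different readout has probability at most $e(e^{-2bn}+2^ne^{-\Lambda})\le2e^{1-2bn}$. The expected time is hence at least $e^{2bn-1}/2$, whereas Algorithm~\ref{algo} needs at most $e^{nb^2/8+o(n)}$ anneals.

\section{Conclusions}
\label{sec:conclusions}
This article studied the choice of spin reversals for a Gibbs sampler with persistent errors. The findings are the following.
\begin{enumerate}
\item The best possible worst-case time to solution is $1/\Psi(p)$, up to a factor linear in the energy range. One generation of random gauges, scored by free energy, attains it without knowledge of the error.
\item For hard problems, the error costs only an additive number of setup anneals. Under native spin reversal it can cost an exponential factor.
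\item For small field biases, selecting gauges by their full-scale energies does not improve the leading worst-case exponent of the native method. Free-energy allocation at least halves the part of this exponent that is due to the bias.
\end{enumerate}

The separations are worst-case statements, and they do not conflict with the gains measured in \cite{phd} on particular instances. On a given instance another method may be faster. Alternating its anneals with those of Algorithm~\ref{algo} retains both running times up to a factor of two.

The model assumes thermal equilibrium at a temperature that does not depend on the gauge or the scale, which real annealers satisfy only approximately. We count anneals, although every step of a ramp also requires reprogramming. The hard Ising instances need coefficients of polynomially growing size and are not embedded in a particular hardware graph. Whether the advantage is visible on current devices is a question for experiments. It is also open whether unknown leakage can be handled with a comparable guarantee.

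\appendix
\section{Further analysis of Algorithm~\ref{algo} under noise and leakage}
\label{sec:further}
This appendix extends the upper bound to two further sources of error. We claim no matching lower bounds for them.

\subsection{Fluctuating noise}
Annealers also have noise that changes between anneals \cite{vuffray}. Suppose that each anneal has the error $D+\xi$, where $\xi$ is an integrable random function, drawn independently for each anneal. Suppose that $y\mapsto\xi(gy)$ has the same distribution as $\xi$ for every $g$. Independent symmetric noise on the fields and couplers is an example. Put
\[
\pi_\xi(x)\propto e^{-\beta H(x)-\xi(x)},\qquad\rho(x)=\exp\E_\xi\ln\pi_\xi(x),\qquad\tilde p=\sum_{x\in A}\rho(x).
\]
Thus $\rho(x)$ is the geometric mean of the probability of $x$ on a noisy annealer without persistent error.

\begin{proposition}
With the ramp score \eqref{eq:ramp} and $k=\lceil2R^2\rceil$, the doubling version finds $A$ within an expected number of at most $756k/\Psi(k\tilde p)$ anneals.
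\end{proposition}
\begin{proof}
By invariance, we may replace $\xi(gx)$ by $\xi(x)$ in the distribution of the readout. Define
\[
F_g(\lambda)=\E_\xi\ln\sum_xe^{-\lambda\beta H(x)-\xi(x)}L(gx),\qquad\tilde Z_g=\exp\E_\xi\ln\sum_x\pi_\xi(x)L(gx).
\]
Invariance also shows that $F_g(0)$ does not depend on $g$. Hence $e^{F_g(1)-F_g(0)}=C'\tilde Z_g$ for a constant $C'$. Jensen's inequality gives
\begin{align}
\E\tilde Z_g\le1,\qquad P_g(x)\ge\rho(x)L(gx)/\tilde Z_g.
\label{eq:jensen}
\end{align}

The function $F_g$ is convex. Its derivative at $\lambda$ is the mean of $-\beta H$ at scale $\lambda$, and so varies by at most $R$. The mean $\mu=\E\ln S_g=k^{-1}\sum_{j<k}F_g'(j/k)$ is a left Riemann sum, and therefore
\[
F_g(1)-F_g(0)-R/k\le\mu\le F_g(1)-F_g(0).
\]
By Hoeffding's lemma \cite{hoeffding}, a random variable $X$ confined to an interval of length $w$ satisfies $\E e^{t(X-\E X)}\le e^{t^2w^2/8}$. The $k$ terms of $\ln S_g$ are independent, with $w\le R/k$. Together with Jensen's inequality, this gives
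\[
1\le\E e^{t(\ln S_g-\mu)}\le e^{t^2/16}.
\]
It follows that $\E S_g^2\le e^{1/4}(\E S_g)^2$ and $e^{-1/2}\le\E S_g/(C'\tilde Z_g)\le e^{1/16}$. With $C=e^{1/16}C'$, the number $z_g=\E S_g/C$ lies between $\tilde Z_g/2$ and $\tilde Z_g$.

By \eqref{eq:jensen}, $\E z_g\le1$ and $z_gP_g(A)\ge\frac12\sum_{x\in A}\rho(x)L(gx)$. Concavity gives $\psi\ge\Psi(k\tilde p/2)\ge\Psi(k\tilde p)/2$, and Proposition~\ref{prop:core} completes the proof.
\end{proof}

\subsection{Known leakage}
Leakage from couplers into fields depends on the programmed coefficients, so it is not of the form $D(gx)$. Suppose instead that $P_g(x)\propto w_g(x):=e^{-\beta H(x)-\eta(g,x)}$, where the total error $\eta$ is known and changes by at most $\Delta$ when one entry of $g$ is flipped. Form the path score from the ratios $e^{\eta(g^{i-1},x)-\eta(g^i,x)}$. The proof of Lemma~\ref{lem:score} applies unchanged, with $\sum_xw_g(x)$ in place of $Z_g$. Proposition~\ref{prop:core} then bounds the expected time by $378k/\psi$, where
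\[
\psi=\E\min\Big\{1,\ \frac{k\sum_{x\in A}w_g(x)}{\E_{g'}\sum_xw_{g'}(x)}\Big\}.
\]
Here too, the competing states enter only through their weight averaged over all gauges.

\end{document}
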